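\documentclass{article}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ad}{\mathsf{P}}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\ro}{\mathsf{ro}}
\newcommand{\bd}{\blacklozenge}
\newcommand{\dn}{{\downarrow}}
\newcommand{\nomi}{\mathbf{i}}
\newcommand{\dia}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Correspondence and Canonicity for Possibility Semantics\\ beyond Inductive Formulas}
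\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao used the algorithm ALBA to show that inductive formulas are filter-canonical and have first-order correspondents over full and over filter-descriptive possibility frames. This paper extends that theorem. We give a correspondence algorithm for full frames which halts exactly on the formulas preserved by MacNeille completions of tense algebras, and we determine which of them are filter-canonical. All of Zhao's conclusions then hold for a class containing every formula on which ALBA succeeds and every r-persistent formula. This class is strictly larger than that of ALBA, even up to frame equivalence. We also show that every modal formula has a correspondent over filter-descriptive frames, and that the logic of every elementary class of full frames is filter-canonical.

The theorem cannot be extended to all formulas that are canonical and first-order definable over Kripke frames. Using Mathias forcing, we prove that $\mathbf{S4.1}$ is not first-order definable over full possibility frames. A second counterexample is both d-persistent and di-persistent.
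\end{abstract}

\section{Introduction}

\paragraph{Possibility semantics.} In the semantics introduced by Humberstone \cite{Hu81}, modal formulas are evaluated at partial states, ordered by refinement. Holliday \cite{Ho25} developed its duality theory. Full possibility frames are dual to complete Boolean algebras with a complete operator, and filter-descriptive frames are dual to arbitrary Boolean algebras with an operator.

Correspondence over full frames was proved for Lemmon--Scott formulas in \cite{Ho25}. Yamamoto \cite{Ya17} proved it for Sahlqvist formulas, and also characterized first-order definability model-theoretically, by preservation under ultrapowers. Zhao \cite{Zh16} adapted the algorithm ALBA of \cite{CoPa12} to this setting. He showed that whenever ALBA succeeds, the input is filter-canonical and the output is a correspondent over both full and filter-descriptive frames. This covers the inductive formulas of \cite{GoVa06}, whose filter-canonicity is also in \cite{Ho25}. As far as we know, Zhao's is the most general correspondence theorem for these frames; see the survey \cite{Ho21}.

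\paragraph{Correspondence and persistence.} In Kripke semantics, first-order definability can also be derived from persistence. For example, \emph{r-persistent} formulas, whose validity passes from refined general frames to their underlying Kripke frames, are first-order definable \cite{La74,Fi75}. On the algebraic side, Givant and Venema \cite{GiVe99} proved that Sahlqvist equations are preserved by completions of conjugated algebras. Gehrke, Harding and Venema \cite{GHV06} proved that varieties closed under MacNeille completions are canonical.

A correspondent over full possibility frames always yields one over Kripke frames. The converse question goes back, to our knowledge, to \cite{Ho25,Ya17}. We show that the converse holds for r-persistent formulas and fails in general.

\paragraph{Main results.} Call a formula \emph{MacNeille-persistent} if its validity passes from every tense algebra to the MacNeille completion of that algebra.

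\begin{theorem}\label{thm:main}
There is an algorithm $\mathrm{INST}$ such that the following hold for every modal formula $\phi$.
\begin{enumerate}
\item $\mathrm{INST}$ halts on $\phi$ iff $\phi$ is MacNeille-persistent. Its output is then a first-order correspondent of $\phi$ over full possibility frames.
\item If $\mathrm{INST}$ halts on $\phi$, then the following are equivalent: $\phi$ is filter-canonical; the output is also a correspondent of $\phi$ over filter-descriptive frames; $\mathbf{K}\oplus\phi$ is complete for tense algebras.
\item If ALBA succeeds on $\phi$, or if $\phi$ is r-persistent, then $\mathrm{INST}$ halts on $\phi$ and the conditions in item 2 hold.
\end{enumerate}
Moreover, some r-persistent formula is not equivalent, even over finite Kripke frames, to any set of formulas on which ALBA succeeds.
\end{theorem}

Two further statements need no persistence assumption.

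\begin{theorem}\label{thm:general}
Every modal formula has an effectively computable first-order correspondent over filter-descriptive possibility frames. The logic of every elementary class of full possibility frames is filter-canonical.
\end{theorem}

The refined frames include the descriptive and the discrete ones. The last theorem shows that persistence for both of these subclasses cannot replace r-persistence in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:limits}
Each of the following is canonical and has a first-order correspondent over Kripke frames, but its full possibility frames are not defined by any set of first-order sentences:
\begin{enumerate}
\item the axiom $(\Box p\to p)\land(\Box p\to\Box\Box p)\land(\Box\Diamond p\to\Diamond\Box p)$ of $\mathbf{S4.1}$;
\item a formula $\theta$, given in Section \ref{sec:theta}, which is both d-persistent and di-persistent.
\end{enumerate}
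\end{theorem}

\paragraph{Methodology.} The algorithm searches for finitely many substitution instances of $\phi$ that imply $\phi$. This is van Benthem's substitution method \cite{vB83}, in the form with nominals that ten Cate \cite{tC05} used for di-persistent formulas. For r-persistence, we turn a possibility frame into a refined general frame of generic ultrafilters, using the modal form of the Rasiowa--Sikorski construction (cf.\ \cite{TaOn01}). The canonicity proof adapts the saturation argument of \cite{Fi75,GHV06}. In both counterexamples a partition property makes the formula valid on an uncountable frame, and the property is lost in a countable elementary substructure. This use of the L\"owenheim--Skolem theorem follows \cite{vB83}. We work in ZFC throughout.

\paragraph{Structure of the paper.} Sections \ref{sec:prelim} and \ref{sec:prelim:alg} fix the semantic and syntactic background. Section \ref{sec:algorithm} defines the algorithm, and Section \ref{sec:sound} proves it sound and complete. Section \ref{sec:success} treats r-persistent formulas and compares the algorithm with ALBA. Section \ref{sec:canonicity} completes the proofs of Theorems \ref{thm:main} and \ref{thm:general}, and Section \ref{sec:limits} proves Theorem \ref{thm:limits}. Section \ref{sec:conclusion} lists what remains open.

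\section{Preliminaries on possibility semantics}\label{sec:prelim}

The material of this section is known; see \cite{Ho25,Zh16}, and \cite{BRV01,CZ97} for Kripke semantics.

\subsection{Language}

Modal formulas are built from propositional variables and $\top$ by $\neg$, $\land$ and $\Box$, with the usual abbreviations. The least normal logic containing $\phi$ is $\mathbf{K}\oplus\phi$. It is \emph{complete for} a kind of structure if it contains every modal formula valid in all structures of that kind which validate $\phi$. We identify an inequality $\phi\leq\psi$ with $\phi\to\psi$, and put
\[
\mathsf{M}:=\Box\Diamond p\to\Diamond\Box p,\qquad
\mathsf{Alt}_n:=\bigvee_{i=0}^{n}\Box\Big(\bigwedge_{j<i}p_j\to p_i\Big).
\]

\subsection{Downset topology}

Let $(W,\sqsubseteq)$ be a nonempty poset. If $v\sqsubseteq w$, we call $v$ a \emph{refinement} of $w$, and $\dn w$ is the set of refinements of $w$. For a downset $D$ let $-D=\{w\mid \dn w\cap D=\emptyset\}$. A downset $X$ is \emph{regular open} if every $w\notin X$ has a refinement in $-X$. Every set of the form $-D$ is regular open.

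The regular open sets form a complete Boolean algebra, in which meets are intersections and complementation is $-$. We write $\ro(X)$ for the least regular open set containing $X$. Every regular open $X$ is the join of the sets $\ro(\{w\})$ with $w\in X$.

\subsection{Relational semantics}

Given a binary relation $R$ on $W$, let $\Box X=\{w\mid R[w]\subseteq X\}$.

\begin{definition}
A \emph{full (possibility) frame} is a structure $\F=(W,\sqsubseteq,R)$ whose regular open sets are closed under $\Box$. They then form a Boolean algebra with operator (BAO), denoted by $\RO(\F)$. A \emph{frame} is a pair $(\F,\Ad)$, where $\F$ is a full frame and $\Ad$ is a subalgebra of $\RO(\F)$, whose members are called \emph{admissible}. We identify $\F$ with $(\F,\RO(\F))$. A frame is \emph{tight} if for all $w$,
\[
\dn w=\bigcap\{a\in\Ad\mid w\in a\}\qquad\text{and}\qquad R[w]=\bigcap\{a\in\Ad\mid w\in\Box a\}.
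\]
It is \emph{filter-descriptive} if it is tight and every proper filter of $\Ad$ has the form $\Ad(w)=\{a\in\Ad\mid w\in a\}$.
\end{definition}

The general definition in \cite{Ho25,Zh16} does not require the underlying structure $\F$ to be full. For filter-descriptive frames this is automatic \cite[Remark 8.3]{Zh16}, so none of them is excluded here.

Valuations take values in $\Ad$, and truth sets are computed in that algebra. A formula is \emph{valid} if its truth set is $W$ under every valuation. A first-order sentence $\alpha$ in the symbols $\sqsubseteq,R,=$ is a \emph{correspondent} of $\phi$ over a class of frames if, for each $(\F,\Ad)$ in the class, $(\F,\Ad)\vDash\phi$ iff $\F\vDash\alpha$. A class of full frames is \emph{elementary} if it is defined by a set of such sentences.

A formula or logic is \emph{persistent} for a class of frames if its validity passes from each $(\F,\Ad)$ in the class to $\F$. It is \emph{filter-canonical} if it is persistent for filter-descriptive frames.

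When $\sqsubseteq$ is the identity, full frames are Kripke frames, frames are general frames, and tight frames are \emph{refined} general frames. A general frame is \emph{descriptive} if it is refined and compact, and \emph{discrete} if all singletons are admissible. Persistence for refined, descriptive and discrete frames is called \emph{r-}, \emph{d-} and \emph{di-persistence}, respectively.

\begin{lemma}[cf.\ \cite{Ho25}]\label{lem:full}
A poset with a binary relation is a full frame iff $\Box(-\dn v)$ is regular open for every point $v$. Hence full frames are defined by a single first-order sentence $\mathsf{Full}$.
\end{lemma}
\begin{proof}
A regular open set $X$ is the intersection of the regular open sets $-\dn v$ with $v\in -X$. The operation $\Box$ preserves intersections, and intersections of regular open sets are regular open.
\end{proof}

\subsection{Algebraic semantics}

A \emph{tense algebra} is a BAO with an operation $\bd$ such that $\bd a\leq b$ iff $a\leq\Box b$. In such an algebra $\Diamond$ has the right adjoint $\blacksquare=\neg\bd\neg$, so $\Diamond$ preserves all existing joins. For a full frame $\F$, the algebra $\RO(\F)$ is a tense algebra, with $\bd X=\ro(R[X])$.

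Every tense algebra $\A$ is a join-dense subalgebra of a complete tense algebra $\overline{\A}$, which is unique up to isomorphism over $\A$ \cite{Mo70,GiVe99}. This is the \emph{MacNeille completion} of $\A$. Thus $\phi$ is MacNeille-persistent iff $\A\vDash\phi$ always implies $\overline{\A}\vDash\phi$.

\begin{lemma}[cf.\ \cite{Ho25}]\label{lem:principal}
For a nontrivial tense algebra $\A$, let $\F_\A=(\A\setminus\{\bot\},\leq,R)$, where $aRb$ iff $b\leq\bd a$. Then $\F_\A$ is a full frame, and $c\mapsto\{a\in\A\setminus\{\bot\}\mid a\leq c\}$ is an isomorphism of tense algebras $\overline{\A}\to\RO(\F_\A)$. Under this identification $\ro(\{a\})=a$, and $(\F_\A,\A)$ is tight.
\end{lemma}
\begin{proof}
The map is the usual Boolean isomorphism between a complete Boolean algebra and the regular open algebra of a dense subset. All members of $R[a]$ lie below $c$ iff $\bd a\leq c$, that is, iff $a\leq\Box c$. So $\F_\A$ is full, and the map preserves $\Box$ and hence its adjoint. Tightness holds because $\dn a$ and $R[a]$ are themselves admissible.
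\end{proof}

\section{Preliminaries on algorithmic correspondence}\label{sec:prelim:alg}

\subsection{The expanded language and its translation}

As in \cite{Zh16}, the \emph{expanded language} has the connective $\bd$ and nominals $\nomi$, which range over the sets $\ro(\{w\})$. A formula of this language is \emph{pure} if it has no propositional variables.

For a first-order formula $\beta(x)$, the formula $\RO_x(\beta):=(\forall y\sqsubseteq x)(\exists z\sqsubseteq y)(\exists z'\sqsupseteq z)\beta(z')$ defines the regular open closure of the set defined by $\beta$. The \emph{regular open translation} $ST_x$ of \cite{Ya17,Zh16} commutes with $\top$ and $\land$, and is otherwise given by
\begin{gather*}
ST_x(p)=Px,\qquad ST_x(\nomi)=\RO_x(x=i),\qquad ST_x(\neg\psi)=(\forall y\sqsubseteq x)\neg ST_y(\psi),\\
ST_x(\Box\psi)=\forall y(Rxy\to ST_y(\psi)),\qquad ST_x(\bd\psi)=\RO_x(\exists y(Ryx\land ST_y(\psi))).
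\end{gather*}
On a full frame, $ST_x(\psi)$ defines the truth set of $\psi$. So the validity of a pure $\psi$ is expressed by the sentence $\forall\vec i\,\forall x\,ST_x(\psi)$.

\subsection{The output of ALBA}

We use three results of \cite[Sections 6--8]{Zh16}. ALBA succeeds on all inductive formulas. If it succeeds on $\phi$, it returns finitely many pure quasi-inequalities, which are jointly valid on exactly the same full frames as $\phi$. In that case $\phi$ is also filter-canonical. To compare ALBA with our algorithm, we need some properties of its rules \cite[Section 5]{Zh16}.

\begin{lemma}\label{lem:alba}
Let $\xi_1\leq\chi_1\ \&\ \cdots\ \&\ \xi_m\leq\chi_m\Rightarrow\xi\leq\chi$ be a quasi-inequality returned by ALBA on input $\phi$.
\begin{enumerate}
\item It holds in every tense algebra validating $\phi$, with the nominals ranging over all elements.
\item Nominals occur only positively in each $\xi_k\land\neg\chi_k$.
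\item $\xi\land\neg\chi$ is equivalent to a formula built by $\land$ and $\Diamond$ from nominals and variable-free modal formulas.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Each rule preserves validity in a tense algebra. Distribution, splitting and residuation are equivalences. Monotone and antitone variable elimination are substitutions. An approximation rule adds a premise $\nomi\leq\gamma$ or $\gamma\leq\neg\nomi$, under which the new conclusion follows from the old one by monotonicity. An Ackermann rule substitutes for $p$ the join of its lower bounds or the meet of its upper bounds, and drops the premises which thereby become trivial.

2. The property holds for the premises $\nomi\leq\gamma$ and $\gamma\leq\neg\nomi$, since $\gamma$ has no nominals. Splitting and residuation preserve polarities. The right Ackermann rule substitutes a formula positive in nominals for occurrences of $p$ which are positive in $\xi_k\land\neg\chi_k$. The left rule substitutes a formula negative in nominals for negative occurrences.

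3. After preprocessing, only the approximation rules change the conclusion. They replace a nominal-free subformula by $\nomi$ in a positive position of $\xi\land\neg\chi$, or by $\neg\nomi$ in a negative position. The signed branch above that position must consist of nodes $+\land$, $+\Diamond$, $-\lor$, $-{\to}$, $-\Box$ and $\pm\neg$. When negations are pushed inwards, such a branch contains only $\land$ and $\Diamond$ and ends in $\nomi$.
\end{proof}

\section{The algorithm INST}\label{sec:algorithm}

A \emph{pure instance} of $\phi(p_1,\dots,p_n)$ is obtained by substituting pure formulas for all the variables. On input $\phi$, the algorithm INST runs in three stages.

\paragraph{Stage 1: Initialization.} Fix an effective enumeration $\psi_0,\psi_1,\dots$ of the pure instances of $\phi$. Let $\alpha_m$ be the sentence $\bigwedge_{k\leq m}\forall\vec i\,\forall x\,ST_x(\psi_k)$, and let $\mathsf{Reg}$ be $\bigwedge_{l=1}^n\forall x(P_lx\leftrightarrow\RO_x(P_lx))$.

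\paragraph{Stage 2: Search.} Enumerate the theorems of first-order logic until one appears that has the form
\begin{equation}\label{eq:test}
\mathsf{Full}\land\mathsf{Reg}\land\alpha_m\to\forall x\,ST_x(\phi).
\end{equation}

\paragraph{Stage 3: Output.} Return $\alpha_m$.

\medskip
By the completeness theorem, (\ref{eq:test}) is provable iff every full frame validating $\psi_0,\dots,\psi_m$ validates $\phi$.

\begin{example}
One pure instance of $\Box p\to p$ is $\Box\bd\nomi\to\bd\nomi$. Since $\nomi\leq\Box\bd\nomi$, its validity gives $\nomi\leq\bd\nomi$. Then $\nomi\leq\Box p$ implies $\nomi\leq\bd\nomi\leq p$. The values of nominals are join-dense, so $\Box p\to p$ is valid. Hence INST halts on this formula.
\end{example}

\section{Soundness and completeness}\label{sec:sound}

\begin{theorem}[Soundness]\label{thm:sound}
If INST returns $\alpha_m$ on input $\phi$, then $\alpha_m$ is a correspondent of $\phi$ over full frames.
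\end{theorem}
\begin{proof}
Pure formulas denote regular open sets, so a full frame validating $\phi$ validates all pure instances of $\phi$. The converse is (\ref{eq:test}).
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
INST halts on $\phi$ iff $\phi$ is MacNeille-persistent.
\end{theorem}
\begin{proof}
Suppose that INST returns $\alpha_m$, and let $\A$ be a nontrivial tense algebra validating $\phi$. By Lemma \ref{lem:principal}, all values of pure formulas on $\F_\A$ lie in $\A$. So $\F_\A\vDash\alpha_m$, whence $\F_\A\vDash\phi$ and $\overline{\A}\vDash\phi$.

Conversely, let $\phi$ be MacNeille-persistent, and let $\F$ be a full frame satisfying every $\alpha_m$. Let $\A$ be the tense subalgebra of $\RO(\F)$ generated by the sets $\ro(\{w\})$. Any finitely many elements of $\A$ are values of pure formulas under one assignment to the nominals, so $\A\vDash\phi$. Since $\A$ is join-dense in $\RO(\F)$, we have $\RO(\F)\cong\overline{\A}$, and so $\F\vDash\phi$. Thus $\forall x\,ST_x(\phi)$ is a first-order consequence of $\{\mathsf{Full},\mathsf{Reg}\}\cup\{\alpha_m\mid m\in\omega\}$. By compactness, (\ref{eq:test}) is valid for some $m$.
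\end{proof}

\section{Success}\label{sec:success}

We first check that INST halts whenever ALBA succeeds, and then go beyond ALBA.

\begin{prop}\label{prop:alba}
If ALBA succeeds on $\phi$, then $\phi$ is MacNeille-persistent.
\end{prop}
\begin{proof}
Let $\A$ be a nontrivial tense algebra validating $\phi$. By Lemmas \ref{lem:principal} and \ref{lem:alba}(1), the output of ALBA is valid on $\F_\A$. By the soundness of ALBA, $\F_\A\vDash\phi$, that is, $\overline{\A}\vDash\phi$.
\end{proof}

\subsection{The r-persistent formulas}

The hypothesis of the next theorem concerns only ordinary general frames.

\begin{theorem}\label{thm:tight}
Every r-persistent formula is persistent for tight possibility frames.
\end{theorem}
\begin{proof}
Suppose that $(\F,\Ad)$ is tight and validates $\phi$, while $\F\nvDash\phi$. We construct a refined general frame that validates $\phi$ and whose Kripke frame does not.

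\emph{Reduction to a countable algebra.} Let $C$ be the tense algebra $\RO(\F)$. By tightness, $\dn w$ and $R[w]$ are regular open. For regular open $X$ we have $\dn w\subseteq\Box X$ iff $R[w]\subseteq X$, so $\bd\dn w=R[w]$. With $J=\{\dn w\mid w\in W\}$, the following hold:
\begin{itemize}
\item[(a)] $\Ad$ is a sub-BAO of $C$ validating $\phi$, and $C\nvDash\phi$;
\item[(b)] every $b\in C$ is the join of the members of $J$ below it;
\item[(c)] every $k\in J\cup\bd[J]$ is the meet of the members of $\Ad$ above it.
\end{itemize}
These are first-order properties of the algebra $C$ with the unary predicates $\Ad$ and $J$. So they also hold in a countable elementary substructure $(C_0,\Ad_0,J_0)$.

\emph{Generic ultrafilters.} Call $D\subseteq C_0$ a \emph{cover} if its join in $C_0$ is $\top$. By (b) and (c), the sets
\[
E_b=\{\neg b\}\cup\{j\in J_0\mid j\leq b\},\qquad
E'_k=\{k\}\cup\{\neg a\mid k\leq a\in\Ad_0\}
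\]
are covers, for $b\in C_0$ and $k\in J_0\cup\bd[J_0]$. If $D$ is a cover and $b\in C_0$, then so is
\[
D^b=\{\neg\Diamond b\}\cup\{\Diamond(b\land d)\mid d\in D\},
\]
because $\Diamond$ preserves existing joins in the tense algebra $C_0$. Close the family of all $E_b$ and $E'_k$ under the operations $D\mapsto D^b$. The result is a countable family of covers $D_0,D_1,\dots$.

Let $U$ be the set of ultrafilters of $C_0$ which intersect every $D_n$. Put $xSy$ iff $\Diamond c\in x$ for all $c\in y$, and put $\widehat b=\{x\in U\mid b\in x\}$. We claim that $b\mapsto\widehat b$ is a BAO embedding of $C_0$ into the complex algebra of $(U,S)$.

It is clearly a Boolean homomorphism. If $b\neq\bot$, choose $d_n\in D_n$ recursively so that $b\land d_0\land\dots\land d_n\neq\bot$. An ultrafilter containing $b$ and all $d_n$ lies in $\widehat b$. So the map is injective.

If $x$ has an $S$-successor in $\widehat b$, then $\Diamond b\in x$. Conversely, let $\Diamond b\in x\in U$, and put $b_0=b$. Given $b_n$ with $\Diamond b_n\in x$, the ultrafilter $x$ intersects $D_n^{b_n}$. So there is $d_n\in D_n$ such that $b_{n+1}:=b_n\land d_n$ satisfies $\Diamond b_{n+1}\in x$. Let $y$ be the filter generated by the $b_n$. Then $\Diamond c\in x$ for all $c\in y$, so $y$ is proper. It intersects every $D_n$, in particular every $E_c$, so it is an ultrafilter in $U$. Thus $xSy$ and $y\in\widehat b$, which proves the claim.

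By (a), the general frame $(U,S,\{\widehat a\mid a\in\Ad_0\})$ validates $\phi$, while $(U,S)$ does not.

\emph{Refinedness.} Let $x\neq y$ in $U$, and take $b\in x\setminus y$. Since $x$ intersects $E_b$, there is $j\in J_0\cap x$ with $j\leq b$, and so $j\notin y$. Since $y$ intersects $E'_j$, there is $a\in\Ad_0$ with $j\leq a$ and $a\notin y$. Thus $x\in\widehat a$ and $y\notin\widehat a$.

Now suppose that $xSy$ fails. Then there is $b$ with $\Box b\in x$ and $b\notin y$. Take $j\in J_0\cap x$ with $j\leq\Box b$. Then $\bd j\leq b$, so $\bd j\notin y$. Since $y$ intersects $E'_{\bd j}$, there is $a\in\Ad_0$ with $\bd j\leq a$ and $a\notin y$. By adjunction $j\leq\Box a$. Thus $x\in\Box\widehat a$ and $y\notin\widehat a$. So the general frame is refined.
\end{proof}

\begin{cor}\label{cor:r}
Every r-persistent formula is MacNeille-persistent and filter-canonical. A formula has a correspondent over the class of all tight possibility frames iff it is r-persistent, and in that case INST computes one.
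\end{cor}
\begin{proof}
Filter-descriptive frames and the frames $(\F_\A,\A)$ are tight, so the first statement follows from Theorem \ref{thm:tight}. If $\phi$ is r-persistent, INST therefore returns a sentence $\alpha$. For tight $(\F,\Ad)$ we get $(\F,\Ad)\vDash\phi$ iff $\F\vDash\phi$ iff $\F\vDash\alpha$. Conversely, a refined frame and its Kripke frame are both tight and satisfy the same first-order sentences. So a formula with a correspondent over all tight frames is r-persistent.
\end{proof}

\subsection{The extension is proper}

\begin{example}\label{ex:alt}
For every $n$ and every modal formula $\psi$, the formula $\mathsf{Alt}_n\land\psi$ is r-persistent, by the following standard argument. In a refined frame, every subset of a finite set of points is the trace on it of an admissible set. So if the frame validates $\mathsf{Alt}_n$, each point has at most $n$ successors. The truth of $\mathsf{Alt}_n\land\psi$ at a point then depends on the valuation at finitely many points, and there any valuation agrees with an admissible one.
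\end{example}

The next proof uses a bisimulation argument of the kind familiar from the semantic study of Kracht formulas \cite{Ki10}.

\begin{prop}\label{prop:proper}
No set of formulas on which ALBA succeeds has the same finite Kripke frames as $\mathsf{Alt}_2\land\mathsf{M}$.
\end{prop}
\begin{proof}
Let $\F$ be the Kripke frame on $\{r,y,z_1,z_2\}$ with the edges $r\to y$, $y\to z_k$ and $z_k\to z_k$ for $k=1,2$. Obtain $\G$ by adding points $y',z'$ and edges $r\to y'\to z'\to z'$. In $\G$ each point has at most two successors, and sees a point with exactly one successor. So $\G\vDash\mathsf{Alt}_2\land\mathsf{M}$. In $\F$, the formula $\mathsf{M}$ fails at $r$ when $p$ denotes $\{z_1\}$. By the soundness of ALBA, it suffices to show that a quasi-inequality as in Lemma \ref{lem:alba} which fails on $\F$ also fails on $\G$.

Fix an assignment of points of $\F$ to the nominals which makes the premises true and the conclusion false. Use the same assignment in $\G$. Both frames are serial, so each variable-free modal formula has one and the same truth value at all their points. Since $\F$ is a substructure of $\G$, Lemma \ref{lem:alba}(3) shows that the conclusion fails in $\G$.

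The relation $Z=\mathrm{id}_\F\cup\{(y',y),(z',z_1),(z',z_2)\}$ is a bisimulation from $\G$ to $\F$ for both $R$ and $R^{-1}$, and its domain is all of $\G$. If $gZf$ and a nominal is true at $g$, then $g$ lies in $\F$, so $f=g$. By induction on negation normal forms, pure formulas positive in all nominals are preserved along $Z$. By Lemma \ref{lem:alba}(2), a premise failing in $\G$ would fail in $\F$. So all premises hold in $\G$.
\end{proof}

\section{Canonicity}\label{sec:canonicity}

\subsection{Correspondence over filter-descriptive frames}

On a filter-descriptive frame the admissible sets can be recovered from the refinement order. Quantification over them is then first-order, as it is on the principal frames of \cite{Ho25}.

\begin{theorem}\label{thm:fd}
Every modal formula has an effectively computable correspondent over filter-descriptive frames.
\end{theorem}
\begin{proof}
Let $(\F,\Ad)$ be filter-descriptive. By tightness, $v\sqsubseteq w$ iff $\Ad(w)\subseteq\Ad(v)$. So $w\mapsto\Ad(w)$ is a dual order isomorphism onto the poset of proper filters of $\Ad$. The greatest point corresponds to the filter $\{W\}$, and is defined by $\mathsf{Top}(w):=\forall u(u\sqsubseteq w)$. Put
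\[
\mathsf{Adm}(w):=\mathsf{Top}(w)\lor\exists v\big(\neg\exists u(u\sqsubseteq w\land u\sqsubseteq v)\land\forall u(w\sqsubseteq u\land v\sqsubseteq u\to\mathsf{Top}(u))\big).
\]
The second disjunct says that for some $v$, no proper filter contains $\Ad(w)\cup\Ad(v)$, and $\Ad(w)\cap\Ad(v)=\{W\}$.

We claim that $\mathsf{Adm}(w)$ holds iff $\Ad(w)$ is principal. This is clear for the greatest point. If $\Ad(w)$ is generated by $a\neq W$, the filter generated by $-a$ provides a witness $v$. Conversely, let $v$ be a witness. There is $a\in\Ad(w)$ with $-a\in\Ad(v)$. For each $b\in\Ad(w)$, the element $b\lor-a$ lies in both filters and so equals $W$. Hence $a\leq b$, and $a$ generates $\Ad(w)$.

If $a$ generates $\Ad(w)$, then $a=\dn w$ by tightness. So the nonempty admissible sets are exactly the sets $\dn w$ with $\mathsf{Adm}(w)$. Given $\phi(p_1,\dots,p_n)$ and $I\subseteq\{1,\dots,n\}$, obtain $\beta_I$ from $\forall x\,ST_x(\phi)$ by replacing each $P_lz$ with $z\sqsubseteq w_l$ if $l\in I$, and with $\bot$ otherwise. Here $w_1,\dots,w_n$ are fresh variables. Then $\forall w_1\cdots\forall w_n(\bigwedge_l\mathsf{Adm}(w_l)\to\bigwedge_I\beta_I)$ is a correspondent of $\phi$.
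\end{proof}

\subsection{Elementary classes of full frames}

The canonical extension $\B^\delta$ of a BAO $\B$ is the complex algebra of its ultrafilter frame. Embeddings and surjective homomorphisms lift to canonical extensions \cite[Chapter 5]{BRV01}. Every nontrivial BAO is isomorphic to the algebra $\Ad$ of some filter-descriptive frame $(\F,\Ad)$, and every such frame satisfies $\RO(\F)\cong\Ad^\delta$ \cite[Section 5]{Ho25}.

The following is the analogue of Fine's theorem \cite{Fi75}. The embedding in its proof is a relational version of the one in \cite{GHV06}.

\begin{theorem}\label{thm:fine}
The logic $L$ of an elementary class $\mathcal K$ of full frames is filter-canonical.
\end{theorem}
\begin{proof}
Let $\Ad$ be a nontrivial BAO validating $L$. We must show that $\Ad^\delta\vDash L$. By Birkhoff's theorem, $\Ad$ is a homomorphic image of a subalgebra of some $\B=\prod_i\RO(\F_i)$ with all $\F_i\in\mathcal K$. It suffices to show that $\B^\delta\vDash L$.

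Identify $\B$ with $\RO(\F)$, where $\F$ is the disjoint union of the $\F_i$. Expand $\F$ by a unary predicate for each $b\in\B$, and by the equivalence relation whose classes are the $\F_i$. Let $\G$ be an $\omega$-saturated elementary extension. Each equivalence class of $\G$ satisfies $\mathsf{Full}$ and the axioms of $\mathcal K$, and neither $\sqsubseteq$ nor $R$ links different classes. So $\G$ is a disjoint union of members of $\mathcal K$, and is a full frame validating $L$. We embed $\B^\delta$ into $\RO(\G)$.

Let $(U,S)$ be the ultrafilter frame of $\B$. For $v$ in $\G$, the set $t(v)=\{b\in\B\mid v\in b^\G\}$ is a proper filter, and it grows under refinement. So $D=\{v\mid t(v)\in U\}$ is a downset, and $t$ is constant on $\dn v$ for each $v\in D$. We have:
\begin{itemize}
\item[(a)] every point has a refinement in $D$;
\item[(b)] $t[D]=U$;
\item[(c)] for $v\in D$, $S[t(v)]=\{t(u)\mid u\in D\text{ refines some member of }R[v]\}$.
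\end{itemize}
For (a), any point has a refinement lying in $b^\G\cup(-b)^\G$ for each of finitely many given $b$, and saturation applies. Item (b) follows by saturation, since finitely many members of an ultrafilter have a common point. In (c), if $\Box b\in t(v)$, then $b^\G$ contains all refinements of successors of $v$. This gives $\supseteq$. For $\subseteq$, let $t(v)Sy$. For each $b\in y$ we have $\Diamond b\in t(v)$, so some refinement of a successor of $v$ lies in $b^\G$. Since $y$ is closed under meets, saturation gives one such point $u$ for all $b\in y$. Then $t(u)=y$.

For $Z\subseteq U$, let $h(Z)=-\{u\in D\mid t(u)\notin Z\}$. This set is regular open, and $h(Z)\cap D=\{v\in D\mid t(v)\in Z\}$. By (a), a regular open set is determined by its intersection with $D$. So $h$ preserves meets and complements, and it is injective by (b). By (c), a point $v\in D$ lies in $\Box h(Z)$ iff $S[t(v)]\subseteq Z$. So $h$ also preserves $\Box$.
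\end{proof}

\subsection{Results}

Theorem \ref{thm:general} is the conjunction of Theorems \ref{thm:fd} and \ref{thm:fine}.

\begin{cor}\label{cor:equiv}
Let $\alpha$ be a correspondent of $\phi$ over full frames. The following are equivalent:
\begin{enumerate}
\item $\phi$ is filter-canonical;
\item $\alpha$ is a correspondent of $\phi$ over filter-descriptive frames;
\item $\mathbf K\oplus\phi$ is complete for full frames.
\end{enumerate}
\end{cor}
\begin{proof}
Both 1 and 2 say that $(\F,\Ad)\vDash\phi$ iff $\F\vDash\phi$, for all filter-descriptive $(\F,\Ad)$. Theorem \ref{thm:fine}, applied to the full frames satisfying $\alpha$, shows that 3 implies 1. Assume 1, with $\mathbf K\oplus\phi$ consistent, and take a filter-descriptive frame $(\F,\Ad)$ whose algebra is the Lindenbaum algebra of this logic. Then $\F$ validates $\phi$ and refutes every non-theorem, which gives 3.
\end{proof}

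\begin{proof}[Proof of Theorem \ref{thm:main}]
Item 1 is Theorems \ref{thm:sound} and \ref{thm:complete}. For item 2, let $\phi$ be MacNeille-persistent. Every nontrivial tense algebra $\A\vDash\phi$ embeds into $\RO(\F_\A)$, and $\F_\A\vDash\phi$. Conversely, every $\RO(\F)$ is a tense algebra. So $\mathbf K\oplus\phi$ is complete for tense algebras iff it is complete for full frames, and Corollary \ref{cor:equiv} applies. Item 3 follows from Corollary \ref{cor:r}, and from Proposition \ref{prop:alba} together with the canonicity theorem of \cite{Zh16}. The last assertion is Example \ref{ex:alt} and Proposition \ref{prop:proper}.
\end{proof}

\begin{remark}
The conditions in item 2 can fail. Van Benthem's formula $\Box\Diamond\top\to\Box(\Box(\Box p\to p)\to p)$ is valid in the same completely additive BAOs as $\Box\Diamond\top\to\Box\bot$, although the latter is not derivable from it \cite{HoLi19}. Since the latter is variable-free, van Benthem's formula is MacNeille-persistent, and its logic is incomplete for tense algebras.
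\end{remark}

\section{Limits of correspondence}\label{sec:limits}

In this section we prove Theorem \ref{thm:limits}. By Lemma \ref{lem:full}, an elementary substructure of a full frame is full. So, to show that a formula does not define an elementary class, it suffices to find a full frame validating it and an elementary substructure refuting it.

We use twice that any countable family of infinite subsets of $\omega$ is \emph{split} by some $Z\subseteq\omega$, meaning that each member intersects both $Z$ and $\omega\setminus Z$. To find $Z$, pick two new elements from each member in turn, and put only the first of them into $Z$.

\subsection{The logic S4.1}

It is classical that $\mathbf{S4.1}$ is canonical, and that its Kripke frames are the preorders in which every point sees a point whose only successor is itself \cite{CZ97}.

Let $W$ consist of the pairs $(s,A)$, where $s\subseteq\omega$ is finite, $A\subseteq\omega$ is infinite, and every element of $s$ is less than every element of $A$. Define $\M=(W,\sqsubseteq,R)$ by
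\begin{align*}
(t,B)\sqsubseteq(s,A)&\quad\text{iff}\quad s\subseteq t,\ \ t\setminus s\subseteq A\ \text{ and }\ B\subseteq A,\\
(s,A)\mathrel{R}(t,B)&\quad\text{iff}\quad t\cup B\subseteq s\cup A.
\end{align*}
The poset $(W,\sqsubseteq)$ is Mathias forcing. We need its pure decision property, stated here for regular open sets, which are the Boolean values of sentences of the forcing language.

\begin{theorem}[{Mathias \cite{Ma77}; see \cite[Chapter 26]{Je03}}]\label{thm:mathias}
For every regular open $X\subseteq W$ and every $(s,A)\in W$, there is an infinite $B\subseteq A$ with $(s,B)\in X\cup-X$.
\end{theorem}

\begin{lemma}
$\M$ is a full frame validating $\mathbf{S4.1}$.
\end{lemma}
\begin{proof}
The relation $R$ is a preorder, and $w'\sqsubseteq w$ implies $wRw'$. Hence every $R[w]$ and every $\Box X$ is a downset.

We apply Lemma \ref{lem:full} to $v=(t,B)$. A point $w=(s,A)$ lies outside $\Box(-\dn v)$ iff $R[w]$ intersects $\dn v$. This happens iff
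\begin{equation}\label{eq:mathias}
t\subseteq s\cup A\quad\text{and}\quad A\cap B\text{ is infinite},
\end{equation}
in which case $(t,A\cap B)$ lies in the intersection. If (\ref{eq:mathias}) holds, then $w'=(s\cup t,A\cap B)$ refines $w$. Every refinement $(s',A')$ of $w'$ has $t\subseteq s'$ and $A'\subseteq B$, so it also lies outside $\Box(-\dn v)$. Thus $\Box(-\dn v)$ is regular open, and $\M$ is full.

Since $R$ is a preorder, $\Box X\subseteq X$ and $\Box X\subseteq\Box\Box X$. For $\mathsf M$, we show that $\Box\Diamond X\cap\Box\Diamond{-X}=\emptyset$ for each regular open $X$. Suppose that $(s,A)$ lies in this set. By Theorem \ref{thm:mathias}, applied to $(\emptyset,A)$, there is an infinite $B\subseteq A$ such that $v=(\emptyset,B)$ lies in $X$ or in $-X$. The first coordinate of $v$ is empty, so $R[v]=\dn v$. Hence $v\in\Box X$ or $v\in\Box{-X}$. But $(s,A)Rv$, so $v$ lies in both $\Diamond{-X}=-\Box X$ and $\Diamond X=-\Box{-X}$. This is a contradiction.
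\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}(1)]
By the L\"owenheim--Skolem theorem, $\M$ has a countable elementary substructure $\M_0$ closed under the countably many partial operations
\[
(s,A)\mapsto(\{n\},\{m\in A\mid m>n\})\qquad(n\in A).
\]
Let $Z$ split all the sets $A$ that occur as second coordinates in $\M_0$. Among the points $(t,B)$ of $\M_0$ with $t\neq\emptyset$, let $D_0$ consist of those with $\min t\in Z$, and $D_1$ of the others. These are disjoint downsets of $\M_0$. By the choice of $\M_0$ and $Z$, every point of $\M_0$ has a successor in each of them.

In $\M_0$, the regular open set $X=-D_1$ satisfies $D_0\subseteq X$ and $D_1\subseteq-X$. So $\Box X=\Box{-X}=\emptyset$. Therefore $\Box\Diamond X$ is the whole domain and $\Diamond\Box X$ is empty. Thus $\M_0\nvDash\mathsf M$.
\end{proof}

\subsection{A counterexample which is d-persistent and di-persistent}\label{sec:theta}

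The Kripke correspondent of $\mathbf{S4.1}$ is obtained using the axiom of choice. In our second example, finite valuations suffice to derive the Kripke correspondent. We combine an ultrafilter condition, like that in Fine's canonical non-elementary formula \cite{Fi75}, with Sahlqvist formulas that force the ultrafilter to be principal on Kripke frames only.

Define variable-free formulas by $\varepsilon_0=\Box\bot$, $\varepsilon_{k+1}=\Diamond\top\land\Box\varepsilon_k$ and $s_k=\Diamond\varepsilon_k\land\Diamond\neg\varepsilon_k$. Put
\[
\dia N\psi=\Diamond(s_0\land\psi),\qquad\dia Y\psi=\Diamond(s_1\land\psi),\qquad\dia X\psi=\Diamond(s_2\land\psi),
\]
with duals $[N]$, $[Y]$, $[X]$. Let $\theta$ be $\theta_0\land\bigwedge_{k=1}^5(s_3\to\theta_k)$, where
\begin{align*}
\theta_0&:=\ s_0\land q\to[Y]\Diamond q,\\
\theta_1&:=\ \dia Y\dia X\dia Yq\to\dia Yq,\\
\theta_2&:=\ \dia X\top\land(\dia Xq\to\dia Y[X]q),\\
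\theta_3&:=\ \dia Yq\to[Y]\dia X\dia Y[N]\Diamond q,\\
\theta_4&:=\ \dia Yq\to[Y]\big(\dia Np\to\dia X[Y](\dia Np\lor[N]\Diamond q)\big),\\
\theta_5&:=\ \dia Y([N]p\lor[N]\neg p).
\end{align*}
Let $\sigma$ be $\theta$ without the conjunct $s_3\to\theta_5$.

The formula $\sigma$ is equivalent to a conjunction of formulas $\beta\to\bot$, where each $\beta$ is built by $\land$ and $\Diamond$ from variables and negative formulas. (Variable-free formulas count as negative.) These are Sahlqvist formulas, so $\sigma$ is d-persistent and has a Kripke correspondent \cite{BRV01}. If such a $\beta$ is true at a point of a Kripke model, it stays true when the valuation is shrunk to the finitely many points that witness the variables outside the negative formulas. So $\sigma$ is also di-persistent.

In a Kripke frame, let $N(w)$, $Y(w)$ and $X(w)$ be the sets of successors of $w$ satisfying $s_0$, $s_1$ and $s_2$, respectively.

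\begin{lemma}\label{lem:least}
Let a Kripke frame validate $\sigma$, and let $r$ satisfy $s_3$. Then there is $z\in Y(r)$ such that $N(z)\subseteq N(c)$ for all $c\in Y(r)$.
\end{lemma}
\begin{proof}
By $\theta_0$, if $n$ satisfies $s_0$ and $c\in Y(n)$, then $n\in N(c)$. So if $q$ denotes $\{c\}$ with $c\in Y(r)$, the truth of $[N]\Diamond q$ at a point $z$ implies $N(z)\subseteq N(c)$.

By $\theta_2$ there is $x\in X(r)$, and taking $q=\{x\}$ gives $y\in Y(r)$ with $X(y)\subseteq\{x\}$. If $y$ is not already as required, choose $c_0\in Y(r)$ and $n\in N(y)\setminus N(c_0)$. By $\theta_3$ with $q=\{c_0\}$, we have $x\in X(y)$, and there is $z\in Y(x)$ with $N(z)\subseteq N(c_0)$. Thus $n\notin N(z)$. Also $z\in Y(r)$, by $\theta_1$.

Let $c\in Y(r)$ be arbitrary. Apply $\theta_4$ at $y$, with $q=\{c\}$ and $p=\{n\}$. The witness for $\dia X$ can only be $x$, so $z$ satisfies $\dia Np\lor[N]\Diamond q$. The first disjunct is false at $z$. Hence $N(z)\subseteq N(c)$.
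\end{proof}

\begin{lemma}\label{lem:theta:kripke}
The formula $\theta$ is d-persistent and di-persistent, and has a correspondent over Kripke frames.
\end{lemma}
\begin{proof}
Let $\gamma$ be the conjunction of the Kripke correspondent of $\sigma$ with the first-order sentence saying that each $r$ satisfying $s_3$ has some $z\in Y(r)$ with $|N(z)|\leq1$. A Kripke frame satisfying $\gamma$ clearly validates $\theta$.

Now let a descriptive or discrete frame validate $\theta$. Its Kripke frame validates $\sigma$. Given $r$ satisfying $s_3$, take $z$ as in Lemma \ref{lem:least}. If $N(z)$ had two distinct points, some admissible set would separate them. Both points lie in $N(c)$ for every $c\in Y(r)$, so this set would refute $\theta_5$ at $r$. Hence the Kripke frame satisfies $\gamma$, and validates $\theta$. This proves both persistence claims. Kripke frames are themselves discrete, so $\gamma$ is a correspondent.
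\end{proof}

We now construct a full frame $\HH$ on which the conclusion of Lemma \ref{lem:least} fails. Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Let $T$ be the tree of finite sequences of members of $\mathcal U$. For $y\in T$, let $S_y\in\mathcal U$ be the intersection of the entries of $y$, with $S_y=\omega$ for the empty sequence. Let $\widehat T=\{\hat y\mid y\in T\}$ be a copy of $T$.

The domain of $\HH$ is the disjoint union of $\{e_0,e_1,e_2,e_3\}$, $\omega$, $T$, $\widehat T$ and $\{r\}$. Put $\hat z\sqsubseteq\hat y$ iff $z$ extends or equals $y$. All other points are \emph{isolated}, that is, comparable only with themselves. For $n\in\omega$ and $y\in T$, define
\begin{align*}
R[e_0]&=\emptyset,\qquad R[e_{k+1}]=\{e_k\}\quad(k=0,1,2),\\
R[n]&=\{e_0\}\cup\{z\in T\mid n\in S_z\},\\
R[y]&=\{e_1\}\cup S_y\cup\dn\hat y,\\
R[\hat y]&=\{e_2\}\cup\{z\in T\mid z\text{ is comparable with }y\text{ in the tree}\},\\
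R[r]&=\{e_3\}\cup T\cup\widehat T.
\end{align*}

\begin{lemma}\label{lem:theta:valid}
$\HH$ is a full frame validating $\theta$. The truth sets of $s_0,s_1,s_2,s_3$ are $\omega$, $T$, $\widehat T$, $\{r\}$, respectively.
\end{lemma}
\begin{proof}
A set is regular open iff its trace on $\widehat T$ is regular open in $\widehat T$. For any set $Z$, the trace of $\Box Z$ is empty if $e_2\notin Z$. Otherwise it is $\widehat T\cap\bigcap_{z\in T\setminus Z}-\dn\hat z$. So $\HH$ is full.

Every $R[w]$ is a downset. Hence $\Diamond\psi$ holds at $w$ iff every refinement of $w$ has a successor satisfying $\psi$. At isolated points the Boolean connectives behave classically. Every point other than the $e_k$ has a successor other than the $e_k$. By induction, $\varepsilon_k$ therefore holds exactly at $e_k$, for $k\leq3$, and the truth sets of the $s_k$ are as stated. Consequently $[N]\psi$, $[Y]\psi$ and $[X]\psi$ hold at $w$ iff $\psi$ holds at all successors of $w$ in $\omega$, $T$ and $\widehat T$, respectively. Every refinement of $\hat z$ sees $z$, so
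\begin{equation}\label{eq:hat}
\text{if }\psi\text{ holds at }z\in T\text{, then }\dia Y\psi\text{ holds at }\hat z.
\end{equation}

Fix a valuation. The formula $\theta_0$ holds because $nRz$ implies $zRn$, for $n\in\omega$ and $z\in T$. It remains to check $\theta_1,\dots,\theta_5$ at $r$.

The formula $\theta_1$ holds because $r$ sees all of $T$. For $\theta_2$, the point $r$ sees $\widehat T$. If $q$ holds at $\hat y$, then it holds throughout $\dn\hat y$, so $[X]q$ holds at $y$.

For $\theta_3$ and $\theta_4$, let $q$ hold at $c\in T$, and let $y\in T$. Let $z$ be $y$ followed by the entry $S_c$, so that $yR\hat z$. If $z'$ extends or equals $z$, then $S_{z'}\subseteq S_c$, so $[N]\Diamond q$ holds at $z'$. By (\ref{eq:hat}), $\dia Y[N]\Diamond q$ holds at $\hat z$. This gives $\theta_3$. Suppose also that $\dia Np$ holds at $y$. A successor $z'\in T$ of $\hat z$ either extends or equals $z$, or is an initial segment of $y$. In the first case $[N]\Diamond q$ holds at $z'$. In the second, $S_y\subseteq S_{z'}$, so $\dia Np$ holds at $z'$. This gives $\theta_4$.

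For $\theta_5$, let $Z$ be the set of $n\in\omega$ at which $p$ holds. One of $Z$ and $\omega\setminus Z$ belongs to $\mathcal U$, and the sequence with this single entry satisfies $[N]p\lor[N]\neg p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}(2)]
By Lemmas \ref{lem:theta:kripke} and \ref{lem:theta:valid}, it remains to refute $\theta$ on an elementary substructure of $\HH$. Let $\HH_0$ be a countable one containing $\omega\cup\{r\}$. The formulas $s_k$ are variable-free, so they keep their truth values in $\HH_0$. Let $Z\subseteq\omega$ split the countably many infinite sets $S_y$ with $y\in T\cap\HH_0$. As a set of isolated points, $Z$ is regular open. When $p$ denotes $Z$, no $y\in T\cap\HH_0$ satisfies $[N]p\lor[N]\neg p$. So $s_3\to\theta_5$ fails at $r$.
\end{proof}

\begin{cor}
The variety of tense algebras defined by $\theta$ is closed under canonical extensions and under MacNeille completions of its atomic members, but not under MacNeille completions.
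\end{cor}
\begin{proof}
The first claim follows from d-persistence. An atomic tense algebra is the algebra of a discrete frame on its atoms, and its completion is the complex algebra of that frame. So the second claim follows from di-persistence. If $\theta$ were MacNeille-persistent, it would have a correspondent over full frames by Theorem \ref{thm:main}, contrary to Theorem \ref{thm:limits}.
\end{proof}

\section{Conclusions and future directions}\label{sec:conclusion}

\subsection{The scope of the substitution method}

Theorem \ref{thm:complete} determines the reach of any method that obtains a correspondent by substituting pure formulas for variables. We do not claim that INST finds a correspondent for every formula that has one over full frames. It is also only a search procedure: it does not halt outside its class, and we have no bound on its running time. It would be useful to have rewriting rules extending those of ALBA that succeed on all MacNeille-persistent formulas.

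\subsection{Transfer from Kripke semantics}

First-order definability transfers from Kripke frames to full possibility frames for r-persistent formulas. It does not transfer for all formulas that are d-persistent and di-persistent, nor for all canonical extensions of $\mathbf{S4}$. We leave open for which axioms over $\mathbf{K4}$ it does.

\subsection{Choice principles}

The filter-canonicity of inductive formulas can be proved without the axiom of choice \cite{Ho25,Zh16}. Our proofs use ultrafilters, elementary substructures and saturated extensions. We have not determined how much choice Theorems \ref{thm:tight} and \ref{thm:fine} require.

\begin{thebibliography}{99}

\bibitem{vB83} J.~van Benthem. \emph{Modal Logic and Classical Logic}. Bibliopolis, 1983.

\bibitem{BRV01} P.~Blackburn, M.~de Rijke, and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{tC05} B.~ten Cate. \emph{Model Theory for Extended Modal Languages}. PhD thesis, University of Amsterdam, 2005.

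\bibitem{CZ97} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem{CoPa12} W.~Conradie and A.~Palmigiano. Algorithmic correspondence and canonicity for distributive modal logic. \emph{Annals of Pure and Applied Logic}, 163, 2012.

\bibitem{Fi75} K.~Fine. Some connections between elementary and modal logic. In \emph{Proceedings of the Third Scandinavian Logic Symposium}. North-Holland, 1975.

\bibitem{GHV06} M.~Gehrke, J.~Harding, and Y.~Venema. MacNeille completions and canonical extensions. \emph{Transactions of the American Mathematical Society}, 358:573--590, 2006.

\bibitem{GiVe99} S.~Givant and Y.~Venema. The preservation of Sahlqvist equations in completions of Boolean algebras with operators. \emph{Algebra Universalis}, 41, 1999.

\bibitem{GoVa06} V.~Goranko and D.~Vakarelov. Elementary canonical formulae: extending Sahlqvist's theorem. \emph{Annals of Pure and Applied Logic}, 141, 2006.

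\bibitem{Ho21} W.~H. Holliday. Possibility semantics. In \emph{Selected Topics from Contemporary Logics}. College Publications, 2021. arXiv:2405.06852.

\bibitem{Ho25} W.~H. Holliday. Possibility frames and forcing for modal logic. \emph{Australasian Journal of Logic}, 22(2):44--288, 2025. arXiv:2501.11768.

\bibitem{HoLi19} W.~H. Holliday and T.~Litak. Complete additivity and modal incompleteness. \emph{Review of Symbolic Logic}, 12, 2019.

\bibitem{Hu81} I.~L. Humberstone. From worlds to possibilities. \emph{Journal of Philosophical Logic}, 10, 1981.

\bibitem{Je03} T.~Jech. \emph{Set Theory}. Third edition, Springer, 2003.

\bibitem{Ki10} S.~Kikot. Semantic characterization of Kracht formulas. In \emph{Advances in Modal Logic}, volume 8. College Publications, 2010.

\bibitem{La74} A.~H. Lachlan. A note on Thomason's refined structures for tense logics. \emph{Theoria}, 40, 1974.

\bibitem{Ma77} A.~R.~D. Mathias. Happy families. \emph{Annals of Mathematical Logic}, 12, 1977.

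\bibitem{Mo70} J.~D. Monk. Completions of Boolean algebras with operators. \emph{Mathematische Nachrichten}, 46, 1970.

\bibitem{TaOn01} Y.~Tanaka and H.~Ono. Rasiowa--Sikorski lemma and Kripke completeness of predicate and infinitary modal logics. In \emph{Advances in Modal Logic}, volume 2. CSLI Publications, 2001.

\bibitem{Ya17} K.~Yamamoto. Results in modal correspondence theory for possibility semantics. \emph{Journal of Logic and Computation}, 27, 2017.

\bibitem{Zh16} Z.~Zhao. Algorithmic correspondence and canonicity for possibility semantics. arXiv:1612.04957, 2016.

\end{thebibliography}

\end{document}
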